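\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Exp}{Exp}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Stochastic spikes and a renewal equation at two levels]{Stochastic spikes of one-dimensional stochastic differential equations and a renewal equation at two levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolb and Liesenfeld proved a strong noise limit theorem for a class of one-dimensional diffusions related to continuously measured quantum systems: the hitting time of a fixed level converges to a mixture of a point mass at zero and an exponential law. We give a short proof under the original hypotheses. We write the renewal equation for a single cycle at two levels and divide. The rare cycle which reaches the target cancels, and a first order expansion of the exponential function completes the argument.
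\end{abstract}

\maketitle

\section{Introduction}

The continuous measurement of quantum systems led Bauer and Bernard \cite{BB} to study equations of the form
\begin{equation}\label{e:SDE}
dX_t=\frac{\lambda^2}{2}\bigl(\ve\, b_1(X_t)-b_2(X_t)\bigr)\,dt+\lambda\,\sigma(X_t)\,dB_t
\end{equation}
as $\lambda\to\infty$ and $\ve\downarrow0$. When the two parameters are suitably tuned, the solution stays close to zero except for very short excursions, called spikes. For a scale invariant family containing
\begin{equation}\label{e:linear}
dX_t=\frac{\lambda^2}{2}(\ve-bX_t)\,dt+\lambda X_t\,dB_t
\end{equation}
they showed that the hitting time of a fixed level converges to a mixture of a point mass at zero and an exponential law, and they conjectured that this is a general phenomenon. Kolb and Liesenfeld \cite{KL} (see also \cite{Li}) obtained the general statement under abstract conditions on a cycle decomposition of the path. Their proof compares the cycle count of the diffusion with that of a conditioned diffusion and thins the latter. It then applies a total variation bound for Poisson approximation and a uniform renewal theorem, treats the unfinished last cycle, and moves the starting point by a convolution argument. Our aim is to replace all of these steps by one exact formula, which follows from the strong Markov property in a few lines. The only limit theorem we need is the continuity theorem for Laplace transforms.

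Several ingredients are due to others. The cycles and the hypotheses are those of \cite{KL}, and the Laplace transform of the hitting time was already used in \cite{BB}, where it is found from a differential equation. Conditioning on the first cycle is the classical route to exponential laws for rare events in regenerative processes; see Keilson \cite{Ke} and Kalashnikov \cite{Ka}. On that route the cycle in which the rare event occurs contributes a separate term, which has to be estimated (see e.g.\ \cite{AMZ}). This matters here, because the moment conditions of \cite{KL} concern only cycles which \emph{miss} the target. Our observation is that this term disappears when the renewal equations for two levels are divided. The resulting formula is a cycle version of familiar relations between hitting times, excursions and Green functions of linear diffusions \cite{IM,PY}, and our contribution is its use in the present problem. A pathwise description of spikes, under different hypotheses and based on time changed Brownian motion, is given in \cite{BCCNP}.

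Section 2 fixes the notation and states the theorem. Section 3 contains the exact formula and the complete proof. In Section 4 we illustrate the result with equation \eqref{e:linear}.

\section{Hitting times in the scaling limit}

We work in the setting of \cite{KL}. Under $\P_x$ the solution $X$ of \eqref{e:SDE} starts at $x$, and $T_y=\inf\{t\ge0\mid X_t=y\}$, with $\inf\emptyset=\infty$ and $e^{-\infty}=0$. As usual for a diffusion, $X$ is continuous and strong Markov, and it leaves compact subintervals of $(0,\infty)$ almost surely (for the last property see also Remark~\ref{r:hyp}\,(c)). The parameter $\lambda$ only changes the clock: if $X^1$ is the solution for $\lambda=1$, then $(X_t)$ has the law of $(X^1_{\lambda^2t})$.

Two levels $0<\alpha=\alpha(\ve)<\beta=\beta(\ve)$ are given, and both tend to zero with $\ve$. A \emph{cycle} runs from $\alpha$ to $\beta$ and back, so under $\P_\alpha$ the first cycle ends at
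\[
\rho=\inf\{t\ge T_\beta\mid X_t=\alpha\}.
\]
For $y>\beta$ put $p_{\ve,y}=\P_\beta(T_y<T_\alpha)$, which does not depend on $\lambda$. A path from $\beta$ to $z$ passes through every level in between, whence
\begin{equation}\label{e:p}
p_{\ve,z}=p_{\ve,x}\,\P_x(T_z<T_\alpha),\qquad \beta<x<z.
\end{equation}
Let $L_y$ be the length of a cycle of $X^1$ conditioned to stay below $y$. It is the sum of two independent times: the passage time of $X^1$ from $\alpha$ to $\beta$, and its passage time from $\beta$ to $\alpha$ given $\{T_\alpha<T_y\}$. This variable depends on $\ve$ and is called $\widetilde\sigma_1$ in \cite{KL}.

The \emph{scaling limit} for the level $z$ is the limit $\ve\downarrow0$, $\lambda\to\infty$ with $\lambda^2p_{\ve,z}=J$ for a fixed $J\in(0,\infty)$. It presupposes that $p_{\ve,z}\to0$. The hypotheses of \cite{KL} are as follows.
\begin{enumerate}[label=(A\arabic*)]
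\item Equation \eqref{e:SDE} has a weak solution, unique in law.
\item There is $\kappa\in(0,\infty)$ such that $\E[L_y]\to\kappa^{-1}$ as $\ve\downarrow0$, for every $y>0$.
\item $\limsup_{\ve\downarrow0}\E[L_y^2]<\infty$ for every $y>0$.
\end{enumerate}
\begin{enumerate}[label=(B\arabic*)]
\item For $0<x<z$, in the scaling limit, $T_\alpha\wedge T_z\to0$ in law under $\P_x$, and $T_\alpha\to0$ in law under $\P_x(\,\cdot\mid T_\alpha<T_z)$.
\item For $0<x<z$ the limit $\alpha_{x,z}=\lim_{\ve\downarrow0}\P_x(T_\alpha<T_z)$ exists and lies in $(0,1)$.
\end{enumerate}

We write $\Exp_r$ for the exponential law with rate $r$. The following is the main result of \cite{KL} (Theorem 4 there).

\begin{theorem}\label{t:main}
Assume (A1)--(A3), (B1) and (B2), and let $0<x<z$. In the scaling limit $\lambda^2p_{\ve,z}=J$, the law of $T_z$ under $\P_x$ converges weakly to
\[
(1-\alpha_{x,z})\,\delta_0+\alpha_{x,z}\Exp_{\kappa J}.
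\]
\end{theorem}

One scaling can serve all levels, as in \cite[Corollary 6]{KL}. Set $q(z)=1-\alpha_{z,1}$ for $z<1$, $q(1)=1$, and $q(z)=(1-\alpha_{1,z})^{-1}$ for $z>1$.

\begin{corollary}\label{c:level}
Under the same assumptions, along $\lambda^2p_{\ve,1}=J$ the law of $T_z$ under $\P_x$ converges weakly to $(1-\alpha_{x,z})\,\delta_0+\alpha_{x,z}\Exp_{\kappa J/q(z)}$.
\end{corollary}

\begin{proof}
Passing from $\lambda^2=J/p_{\ve,z}$ to $\lambda^2=J/p_{\ve,1}$ multiplies all times by $p_{\ve,1}/p_{\ve,z}$. This factor tends to $q(z)$ by \eqref{e:p} and (B2).
\end{proof}

\section{A renewal equation at two levels}

Fix $s>0$. For $y>\beta$ define
\[
D_y=1-\E_\alpha\bigl[e^{-s\rho};\,\rho<T_y\bigr],
\]
which is positive because $\rho>0$. This is the probability that a cycle is interrupted, either by reaching $y$ or by an independent exponential clock of rate $s$. It is determined by the cycles which stay below $y$, and these are the ones that (A2) and (A3) control. The proof has two steps:
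\begin{itemize}
\item express $\E_x[e^{-sT_z}]$ through the quotient $D_x/D_z$;
\item expand $D_x$ and $D_z$ to first order in $\lambda^{-2}$.
\end{itemize}

\subsection{An exact formula}

\begin{proposition}\label{p:exact}
If $\beta<x<z$ and $\P_\alpha(T_x<\infty)>0$, then
\begin{equation}\label{e:exact}
\E_x\bigl[e^{-sT_z}\bigr]=\E_x\bigl[e^{-sT_z};\,T_z<T_\alpha\bigr]\,\frac{D_x}{D_z}.
\end{equation}
\end{proposition}

\begin{proof}
Let $y\in\{x,z\}$. On $\{\rho<T_y\}$ the process starts afresh from $\alpha$ at time $\rho$. Hence
\[
\E_\alpha[e^{-sT_y}]=\E_\alpha[e^{-sT_y};\,T_y<\rho]+(1-D_y)\,\E_\alpha[e^{-sT_y}],
\]
that is,
\begin{equation}\label{e:renewal}
D_y\,\E_\alpha[e^{-sT_y}]=\E_\alpha[e^{-sT_y};\,T_y<\rho].
\end{equation}
A path from $\alpha$ to $z$ visits first $\beta$ and then $x$. In particular, if $T_x<\rho$, then $\rho$ is the first visit to $\alpha$ after $T_x$. The strong Markov property at $T_x$ therefore gives
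\begin{align*}
\E_\alpha[e^{-sT_z}]&=\E_\alpha[e^{-sT_x}]\;\E_x[e^{-sT_z}],\\
\E_\alpha[e^{-sT_z};\,T_z<\rho]&=\E_\alpha[e^{-sT_x};\,T_x<\rho]\;\E_x[e^{-sT_z};\,T_z<T_\alpha].
\end{align*}
Dividing \eqref{e:renewal} for $y=z$ by \eqref{e:renewal} for $y=x$, whose left side is positive, we obtain \eqref{e:exact}.
\end{proof}

\subsection{The strong noise limit}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $a=\alpha_{x,z}$. For small $\ve$ we have $\beta<x$, and $T_\beta<\infty$ holds $\P_\alpha$-almost surely by (A2). Thus $\P_\alpha(T_x<\infty)\ge p_{\ve,z}>0$, and \eqref{e:exact} applies.

By (B2), $\P_x(T_z<T_\alpha)\to1-a$. On this event $T_z=T_\alpha\wedge T_z$, which tends to zero in probability by (B1). Together with \eqref{e:p} this shows
\begin{equation}\label{e:direct}
\E_x\bigl[e^{-sT_z};\,T_z<T_\alpha\bigr]\to1-a
\qquad\text{and}\qquad
\lambda^2p_{\ve,x}\to\frac{J}{1-a}.
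\end{equation}

Let $y\in\{x,z\}$. By the strong Markov property at $T_\beta$, the event $\{\rho<T_y\}$ has probability $1-p_{\ve,y}$ under $\P_\alpha$, and given this event $\rho$ has the law of $L_y/\lambda^2$. Therefore
\[
\lambda^2D_y=\lambda^2p_{\ve,y}+(1-p_{\ve,y})\,\lambda^2\,\E\bigl[1-e^{-sL_y/\lambda^2}\bigr].
\]
Since $|1-e^{-v}-v|\le v^2/2$ for $v\ge0$, conditions (A3) and (A2) give
\begin{equation}\label{e:taylor}
\lambda^2\,\E\bigl[1-e^{-sL_y/\lambda^2}\bigr]=s\,\E[L_y]+O(\lambda^{-2})\to\frac{s}{\kappa}.
\end{equation}
So $\lambda^2D_z\to J+s/\kappa$ and $\lambda^2D_x\to J/(1-a)+s/\kappa$. Inserting these limits into \eqref{e:exact} yields
\[
\E_x\bigl[e^{-sT_z}\bigr]\to(1-a)\,\frac{J/(1-a)+s/\kappa}{J+s/\kappa}
=(1-a)+a\,\frac{\kappa J}{\kappa J+s}.
\]
The right side is the Laplace transform of $(1-a)\,\delta_0+a\Exp_{\kappa J}$. Convergence of Laplace transforms for all $s>0$ to that of a probability law on $[0,\infty)$ implies weak convergence to that law \cite[Section XIII.1]{Fe}, so the theorem follows.
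\end{proof}

The proof is complete. The next two remarks record by-products.

\begin{remark}\label{r:hyp}
The argument needs less than was assumed. The second half of (B1) was never used, and the following also holds.

(a) Condition (A3) can be replaced by uniform integrability of $L_y$ as $\ve\downarrow0$. Indeed $|1-e^{-v}-v|\le v\min(1,v)$, so the error in \eqref{e:taylor} is at most $s\,\E[L_y\min(1,sL_y/\lambda^2)]$, which then tends to zero. This covers the bounded moments of any order greater than one allowed in \cite[Remark 1]{KL}.

(b) Conditions (A2) and (A3) are needed only for $y=z$. The event $G=\{T_x<\rho<T_z\}$ has probability $p_{\ve,x}-p_{\ve,z}\to0$, and $D_x-D_z=\E_\alpha[e^{-s\rho};G]$. Hence
\[
0\le\lambda^2(p_{\ve,x}-p_{\ve,z})-\lambda^2(D_x-D_z)\le s\,\E_\alpha[\lambda^2\rho;\,G].
\]
The right side tends to zero, because $G\subset\{\rho<T_z\}$ and $L_z$ is uniformly integrable. So the limit of $\lambda^2D_x$ follows from that of $\lambda^2D_z$.

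(c) Almost sure exit from $(\alpha,z)$ follows from (B1) and (B2). For small $\ve$ they show that, from $x$, each endpoint is the exit point by time $1$ with probability at least some $c>0$. Every $y\in(\alpha,z)$ lies on the way to one of the endpoints, so $\P_y(T_\alpha\wedge T_z\le1)\ge c$. Iterating gives $\P_y(T_\alpha\wedge T_z>n)\le(1-c)^n$.
\end{remark}

\begin{remark}
The exponential law for a start near zero is now a consequence of the theorem. We have
\[
\E_x[e^{-sT_z}]=\E_x[e^{-sT_z};\,T_z<T_\alpha]+\E_x[e^{-sT_\alpha};\,T_\alpha<T_z]\;\E_\alpha[e^{-sT_z}],
\]
and $\E_x[e^{-sT_\alpha};\,T_\alpha<T_z]\to\alpha_{x,z}>0$ as in \eqref{e:direct}. Thus the law of $T_z$ under $\P_\alpha$ converges to $\Exp_{\kappa J}$. In \cite[Proposition 2]{KL} this is an intermediate step, stated without (B1) and (B2). We neither use nor claim it in that form.
\end{remark}

\section{An example}

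In \cite[Section 4]{KL} the hypotheses are checked for asymptotically linear equations and for a model of homodyne detection. That work is independent of the proof of Theorem~\ref{t:main}, and we do not repeat it. We only show that for the prototype \eqref{e:linear}, with $b>-1$, Remark~\ref{r:hyp}\,(a) removes the need for second moment estimates. We use the standard formulas for exit probabilities and mean passage times in terms of scale and speed \cite{IM}.

The equation is linear, so (A1) holds. Take $\alpha=\ve$ and $\beta=2\ve$. For $\lambda=1$ the scale density is $y^be^{\ve/y}$ and the speed density is $2y^{-b-2}e^{-\ve/y}$. With $I=\int_1^2w^be^{1/w}\,dw$, dominated convergence gives
\[
p_{\ve,z}=\frac{\ve^{b+1}I}{\int_\ve^zy^be^{\ve/y}\,dy}\sim(b+1)\,I\,\Bigl(\frac{\ve}{z}\Bigr)^{b+1},
\qquad
\alpha_{x,z}=1-\Bigl(\frac xz\Bigr)^{b+1}.
\]
In particular (B2) holds.

The process $X^1/\ve$ solves \eqref{e:linear} with $\ve=\lambda=1$. Let $R$ be the length of its cycle from $1$ to $2$ and back. The mean of $R$ is the scale increment times the total speed mass, that is, $\E[R]=2\Gamma(b+1)I$. Now $L_y$ has the law of $R$ conditioned on the cycle staying below $y/\ve$, an event whose probability tends to one. Hence $L_y$ is uniformly integrable, and (A2) holds with $\kappa^{-1}=2\Gamma(b+1)I$.

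Finally, the Green function of $(\ve,z)$ with respect to the speed measure is at most $\int_\ve^yw^be^{\ve/w}\,dw\le e\,y^{b+1}/(b+1)$ at the point $y$. Therefore
\[
\E_x[T_\ve\wedge T_z]\le\frac{2e}{(b+1)\lambda^2}\,\log\frac z\ve\to0
\]
in the scaling limit, which is the part of (B1) that we need. Changing the clock as in Corollary~\ref{c:level}, we conclude that along $\lambda^2\ve^{b+1}=J_0$ the law of $T_z$ under $\P_x$ converges to
\[
\Bigl(\frac xz\Bigr)^{b+1}\delta_0+\Bigl(1-\Bigl(\frac xz\Bigr)^{b+1}\Bigr)\Exp_{r},
\qquad r=\frac{(b+1)\,J_0}{2\,\Gamma(b+1)\,z^{b+1}}.
\]
This is the law found in \cite{BB}.

\section{Conclusion}

The theorem of Kolb and Liesenfeld follows from the identity \eqref{e:exact} and the expansion \eqref{e:taylor}, and both components of the limit law come out of the same quotient. The cancellation relies on the fact that every path to $z$ passes through the single point $x$. In higher dimensions that point would be replaced by a hitting distribution on a surface, so the argument would need further input there.

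\end{document}
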